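\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{sbthm}[subsubsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sbcor}[subsubsection]{Corollary}
\newtheorem{sblem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{sbpara}[subsubsection]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pole}{pole}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\fM}{\overline{\mathfrak{M}}}
\newcommand{\gp}{\mathrm{gp}}

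\begin{document}

\title{Toroidal compactifications of Drinfeld moduli spaces by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fukaya, Kato and Sharifi proved that log Drinfeld $\F_q[T]$-modules of rank $d$ with level $N$ structure have proper, log regular moduli spaces, indexed by cone decompositions. We give a short algebraic proof of their theorem, including the fibers over the primes dividing $N$. An interpolation formula shows that, near the boundary, every torsion point with a pole is a unit times a monomial in at most $d-1$ fixed torsion points. Log regularity then follows from a dimension count. Tate uniformization, formal moduli and the Satake compactification are not used.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Summary}

\begin{sbpara}
Let $A=\F_q[T]$, let $p$ be its characteristic, and fix $d\geq1$ and a monic $N\in A$ of degree $k\geq1$. Put $B=A[\frac1N]$ if $N$ is a prime power, and $B=A$ otherwise. At each point of $\Spec B$, some prime divisor of $N$ is then invertible. Let $\cM^d_N$ be the moduli scheme over $B$ of Drinfeld modules of rank $d$ with level $N$ structure.

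The main theorem of Fukaya, Kato and Sharifi \cite[Theorem 1.3.5]{FKS} compactifies $\cM^d_N$ by log regular schemes which classify log Drinfeld modules. The purpose of this paper is to give a simpler proof of that theorem. We assume only Drinfeld's theorem on the open moduli schemes and general facts from commutative algebra and log geometry. No result of \cite{FKS} is used.
\end{sbpara}

\begin{sbpara}
Compactifications in rank $2$ go back to Drinfeld \cite{D} and were studied in detail by Lehmkuhl \cite{L}. In higher rank, the Satake compactification is due to Kapranov \cite{Kap} and Pink \cite{P2}. Pink \cite{P1} outlined a construction of toroidal compactifications by means of torsion points, drawing on work of Fujiwara. For $N=T$, a smooth compactification was obtained by Pink and Schieder \cite{PS}; see also Puttick \cite{Pu}. For general $d$ and $N$, the only earlier proof known to us is the one in \cite{FKS}.
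\end{sbpara}

\subsection{Log Drinfeld modules}

The notions recalled here and in Section \ref{ss:main} are those of \cite[Section 1]{FKS}.

\begin{sbpara}
Write $V=(\frac1NA/A)^d$. An element of $V$ is \emph{primitive} if its annihilator is $NA$, or equivalently if it belongs to an $A/NA$-basis. Let $V^*$ be the set of primitive elements.

A \emph{generalized Drinfeld module} over a $B$-scheme $S$ is a line bundle $\cL$ with an $\F_q$-linear action $\phi$ of $A$ on its additive group, such that in a local linear coordinate $z$,
$$\phi_T(z)=Tz+g_1z^q+g_2z^{q^2}+\cdots$$
is a polynomial whose coefficients $g_1,g_2,\dots$ generate the unit ideal. It is a \emph{Drinfeld module of rank $d$} if $g_d$ is a unit and $g_i=0$ for $i>d$. In that case a \emph{level $N$ structure} is an $A$-linear map $\iota\colon V\to\cL(S)$ such that $\phi_N(z)$ is a unit times $\prod_{a\in V}(z-\iota(a))$. Isomorphisms are required to be linear on $\cL$.
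\end{sbpara}

\begin{sbpara}
Log structures $M_S$ are taken on the \'etale site and are saturated (in particular integral), but need not be finitely generated. Let $\cL^\times$ be the sheaf of bases of $\cL$, and put $M_S^{-1}\cL^\times=M_S^{-1}\times^{\cO_S^\times}\cL^\times$. Gluing this sheaf to $\cL$ along $\cL^\times$ gives a sheaf $\overline{\cL}$. The map
$$\pole\colon\overline{\cL}\to M_S/\cO_S^\times$$
is $1$ on $\cL$, and takes $f^{-1}\delta$ to the class of $f$ for $f\in M_S$ and $\delta\in\cL^\times$. Two sections of $M_S^{-1}\cL^\times$ have a ratio in $M_S^{\gp}$.
\end{sbpara}

\begin{sbpara}\label{toroidal}
A \emph{toric monoid} is a finitely generated saturated monoid $P$ with $P^{\gp}$ torsion-free. We call a log scheme \emph{toroidal} if \'etale locally it has a strict smooth morphism to $\Spec\F_p[P]$ for some toric monoid $P$.

Let $S$ be a toroidal log scheme over $B$, and let $U\subset S$ be the locus where $M_S$ is trivial. By a \emph{degenerating family} on $S$ we mean a generalized Drinfeld module over $S$ whose restriction to $U$ is a Drinfeld module of rank $d$, together with a level $N$ structure $\iota$ over $U$. Each $\iota(a)$ extends uniquely to a section of $\overline{\cL}$; see \ref{extend}.

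On an arbitrary log scheme $S$ over $B$, a \emph{log Drinfeld module} of rank $d$ with level $N$ structure is a generalized Drinfeld module with a map $\iota\colon V\to\overline{\cL}(S)$ which, \'etale locally on $S$, is isomorphic to a pullback of a degenerating family. The set of isomorphism classes is denoted by $\fM^d_N(S)$.
\end{sbpara}

\subsection{Main result}\label{ss:main}

\begin{sbpara}\label{minimal}
Given a log Drinfeld module, call a basis $(e_i)_{0\leq i<d}$ of $V$ \emph{minimal} if, for each $i$, the section $\pole(\iota(e_i))$ divides $\pole(\iota(a))$ for all $a\notin\sum_{j<i}Ae_j$.

The sections $p_i=\pole(\iota(e_i))$ do not depend on the minimal basis. Indeed, let $(e_i')$ be another one, with poles $p_i'$. By counting elements, $e_j'\notin\sum_{l<i}Ae_l$ for some $j\leq i$. Then $p_i\mid p_j'\mid p_i'$, and symmetry gives $p_i=p_i'$.
\end{sbpara}

\begin{sbpara}
Let $\Sigma$ be a finite rational cone decomposition of
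$$C_d=\{s\in\mathbb{R}^{d-1}\mid 0\leq s_1\leq\dots\leq s_{d-1}\}.$$
For a cone $\sigma$, let $\sigma^\vee\subset\Z^{d-1}$ be the monoid of integral linear forms which are nonnegative on $\sigma$. The subfunctor $\fM^d_{N,\Sigma}\subset\fM^d_N$ is defined by the following condition: locally on $S$, there are a minimal basis and a cone $\sigma\in\Sigma$ with
$$p_1^{b_1}\cdots p_{d-1}^{b_{d-1}}\in M_S/\cO_S^\times\qquad\text{for all }b\in\sigma^\vee.$$
\end{sbpara}

\begin{sbthm}[Fukaya--Kato--Sharifi]\label{main}
Let $\Sigma$ be any finite rational cone decomposition of $C_d$.
\begin{enumerate}
\item[(1)] On saturated log schemes over $B$, the functor $\fM^d_{N,\Sigma}$ is representable. The representing log scheme $\oM^d_{N,\Sigma}$ is log regular and proper over $B$, and after inverting $N$ it is log smooth over $A[\frac1N]$.
\item[(2)] Each finite rational subdivision $\Sigma'$ of $\Sigma$ induces a proper, birational, log \'etale morphism $\oM^d_{N,\Sigma'}\to\oM^d_{N,\Sigma}$.
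\item[(3)] One can choose $\Sigma'$ so that $\oM^d_{N,\Sigma'}$ is regular, the complement of $\cM^d_N$ in it is a normal crossing divisor, and after inverting $N$ these become a smooth $A[\frac1N]$-scheme and a relative normal crossing divisor.
\end{enumerate}
\end{sbthm}

The proof is completed in Section \ref{ss:cones}.

\subsection{Comparison with the original proof}

\begin{sbpara}
The hard part of the theorem is log regularity. In \cite{FKS}, a blow-up of the Satake compactification is completed along its boundary and identified with a formal moduli space. That space is computed by iterated Tate uniformization. The computation requires a special fan, which is obtained from the Bruhat--Tits building through a study of Drinfeld exponential maps.

We do not construct any degenerations. The compactification has dimension $d$, so it is enough to find sufficiently few generators for its maximal ideals. There are three steps.
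\begin{enumerate}
\item[(i)] At a point where the rank drops to $r$, filter $V$ by order of pole. On the associated graded space, $\phi_T$ induces a nilpotent operator with $d-r$ Jordan blocks of size $k$. This selects elements $e_r,\dots,e_{d-1}$ of $V$ (\ref{adapted}).
\item[(ii)] Interpolate $\phi_T$ at the points $\iota(T^{k-1}e_i)$. The result is a product formula for the leading term of $\iota(T^{j+1}e_i)$ (\ref{interp}). By induction, all poles are monomials in the poles of the $\iota(e_i)$ (\ref{monomial}).
\item[(iii)] The same induction shows that, modulo the noninvertible monomials, the local ring is a quotient of a local ring of $\cM^r_N$ times a torus. The latter is regular, and a comparison of dimensions finishes the argument (\ref{count}).
\end{enumerate}
No fan has to be known in advance, and the primes dividing $N$ need no separate treatment.
\end{sbpara}

\begin{sbpara}
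The longer route yields further results, among them the explicit special fan of \cite[Theorem 1.3.6]{FKS}, Tate uniformization on adic spaces, and a description of local monodromy. We do not reprove these.
\end{sbpara}

\subsection{Plan of this paper, attributions}

\begin{sbpara}
Section \ref{s:prelim} lists the results we assume and carries out step (i). Section \ref{s:charts} constructs a compactification $X$ and carries out steps (ii) and (iii). Section \ref{s:comp} shows that $X$ represents $\fM^d_N$ and deduces the theorem.
\end{sbpara}

\begin{sbpara}
The idea of compactifying by comparing the poles of torsion points belongs to \cite{P1} and \cite{FKS}. Our definition of $X$ as a normalization is a variant of it, close in spirit to Pink's use of reciprocals of torsion points \cite{P3} and to Tevelev's tropical compactifications \cite{Te}. The bases in \ref{adapted} are a form of successive minima. Such bases appear for lattices in Taguchi \cite[Lemma 4.2]{Ta}, and for torsion points in \cite[Section 3]{FKS} and Huang \cite{H}; we obtain them without passing through a lattice. Expansion in subspace polynomials is a classical device of Carlitz and Ore (see \cite{G}).

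The lemmas of Section \ref{ss:poles}, including the use of a relation among three torsion points, come from \cite[Sections 2.6 and 2.7]{FKS}, as does \ref{basic}(2). We include proofs. The passage to a general $\Sigma$ by toric base change also follows \cite{FKS}. The contribution of this paper is the argument (i)--(iii).
\end{sbpara}

\section{Drinfeld modules and log geometry}\label{s:prelim}

\subsection{Results assumed}

\begin{sbpara}\label{drinfeld}
We use the following theorem of Drinfeld \cite[Section 5]{D}. For each $r\geq1$, the fine moduli scheme $\cM^r_N$ exists and is affine of finite type over $B$. It is regular of pure dimension $r$, and it is smooth over $A$ where $N$ is invertible.
\end{sbpara}

\begin{sbpara}\label{logfacts}
We use the following standard facts; see \cite{K1,K2,Ni,O} and \cite[Chapter I]{KKMS}.
\begin{enumerate}
\item[(1)] For an fs log scheme $S$ locally of finite type over $\F_p$, being toroidal, log smooth over $\F_p$, and log regular are equivalent. Such an $S$ is normal, the locus $j\colon U\to S$ of trivial log structure is open and dense, and $M_S=\cO_S\cap j_*\cO_U^\times$.
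\item[(2)] If $P$ is a toric monoid with $P^\times=1$ and $\kappa$ is a field, the completion $\kappa[[P]]$ of $\kappa[P]$ at the ideal generated by $P\setminus\{1\}$ is a normal domain of dimension $\rank P^{\gp}$.
\item[(3)] Let $Z_\Sigma$ be the toric variety over $\F_q$ of a finite rational fan $\Sigma$ in $\mathbb{R}^{d-1}$. Morphisms over $\F_q$ from a saturated log scheme $S$ to $Z_\Sigma$ correspond to homomorphisms $\Z^{d-1}\to M_S^{\gp}(S)$ which locally carry some $\sigma^\vee$, $\sigma\in\Sigma$, into $M_S$. A subdivision induces a proper log \'etale morphism $Z_{\Sigma'}\to Z_\Sigma$, and these two properties are stable under fs base change. Every $\Sigma$ has a subdivision into regular cones.
\item[(4)] If $S$ is log regular and the stalks of $M_S/\cO_S^\times$ are free monoids, then $S$ is regular and $S\setminus U$ is a normal crossing divisor. If $S$ is moreover log smooth over a base with trivial log structure, then it is smooth over that base and the divisor has relative normal crossings.
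\end{enumerate}
\end{sbpara}

\subsection{Stable coordinates}

\begin{sbpara}\label{val}
In the rest of this section, $K$ is an algebraically closed field with a multiplicative valuation $|\cdot|$ of any rank, possibly trivial, whose valuation ring $\cV$ is a $B$-algebra. Fix $(\phi,\iota)\in\cM^d_N(K)$.

Call a coordinate \emph{stable} if $\max_{i\geq1}|g_i|=1$. Rescaling the coordinate replaces $g_i$ by $u^{q^i-1}g_i$ with $u\in K^\times$. Hence a stable coordinate exists and is unique up to $\cV^\times$. Choose one, and put
$$r=\max\{i\mid |g_i|=1\},\qquad n=d-r,$$
$$\|a\|=\max(1,|\iota(a)|)\quad(a\in V),\qquad E=\iota^{-1}(\cV).$$
Then $r\geq1$, and $E$ is an $A$-submodule of $V$.
\end{sbpara}

\begin{sblem}\label{basic}\
\begin{enumerate}
\item[(1)] For nonzero $c\in A$, the image of $\ker\phi_c$ in $K/\cV$ has dimension $n\deg c$ over $\F_q$. In particular, $\dim V/E=nk$.
\item[(2)] We have $|\iota(a)|\geq1$ for all $a\in V^*$.
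\end{enumerate}
\end{sblem}

\begin{proof}
(1) The polynomial $\phi_c$ has degree $q^{d\deg c}$. Its reduction has degree $q^{r\deg c}$, which is therefore its number of roots in $\cV$, counted with multiplicity. All roots of an additive polynomial have the same multiplicity, so the integral roots form a subgroup of index $q^{n\deg c}$.

(2) Choose a prime $\ell\mid N$ which is invertible in $\cV$. The surjection $\iota\colon V\to\ker\phi_N$ is bijective on $\ell$-primary parts, because these have the same order. Thus $\beta=\phi_{N/\ell}(\iota(a))$ is a nonzero root of $\phi_\ell$. If $|\iota(a)|<1$, then $|\beta|<1$, whence $|\phi_\ell(\beta)|=|\ell\beta|\neq0$. This is a contradiction.
\end{proof}

\subsection{Adapted bases}

\begin{sbprop}\label{adapted}
There is a basis $(e_i)_{0\leq i<d}$ of $V$ with the following properties.
\begin{enumerate}
\item[(1)] The elements $e_0,\dots,e_{r-1}$ form a basis of $E$, and $1<\|e_r\|\leq\dots\leq\|e_{d-1}\|$.
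\item[(2)] The family $\cB=\{T^je_i\mid r\leq i<d,\ 0\leq j<k\}$ gives an $\F_q$-basis of $V/E$. For $\varepsilon\in E$ and $c_b\in\F_q$ not all zero,
$$\Bigl\|\varepsilon+\sum_{b\in\cB}c_bb\Bigr\|=\max_{c_b\neq0}\|b\|.$$
\item[(3)] For $i\geq r$, we have $\|e_i\|<\|Te_i\|<\dots<\|T^{k-1}e_i\|$ and $\|T^ke_i\|\leq\|T^{k-1}e_i\|$.
\end{enumerate}
In particular, $\|e_i\|\leq\|a\|$ whenever $a\notin\sum_{j<i}Ae_j$.
\end{sbprop}

We call such a basis \emph{adapted}.

\begin{proof}
For an $\F_q$-subspace $H\subset K$, put
$$\gr H=\bigoplus_{\lambda>1}\{z\in H\mid |z|\leq\lambda\}/\{z\in H\mid |z|<\lambda\}\ \subset\ \gr K.$$
If $H$ is finite, $\gr H$ has the same dimension as the image of $H$ in $K/\cV$. So $G=\gr\iota(V)$ has dimension $nk$, and $\gr(\ker\phi_T)$ has dimension $n$.

By Gauss's lemma,
$$\phi_T(z)=u\prod_{|\alpha|\leq1}(z-\alpha)\prod_{|\alpha|>1}(1-z/\alpha),\qquad|u|=1,$$
where $\alpha$ runs over the roots with multiplicity. For $\lambda\geq1$ put
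$$\Phi(\lambda)=\lambda^{q^r}\prod_{|\alpha|>1}\max(1,\lambda/|\alpha|).$$
This function is strictly increasing, and $\Phi(\lambda)>\lambda$ for $\lambda>1$. If $|z|\leq\lambda$, then $|\phi_T(z)|\leq\Phi(\lambda)$. For $|z|=\lambda>1$, the last inequality is strict exactly when $|z-\alpha|<\lambda$ for some root $\alpha$. Hence $\phi_T$ induces an $\F_q$-linear operator $\theta$ on $\gr K$ which takes degree $\lambda$ to degree $\Phi(\lambda)$ and has kernel $\gr(\ker\phi_T)$.

The operator $\theta$ preserves $G$, and $\dim G/\theta G=\dim\ker(\theta|_G)\leq n$. For $a\in V$, the relation $Na=0$ expresses $T^ka$ as an $\F_q$-linear combination of $a,\dots,T^{k-1}a$. Therefore
$$\|T^ka\|\leq\Phi^{k-1}(\|a\|),$$
where the exponent denotes iteration. It follows that $\theta^kG=0$.

Lift a homogeneous basis of $G/\theta G$ to homogeneous elements of $G$. Their images under $1,\theta,\dots,\theta^{k-1}$ span $G$. Since $\dim G=nk$, there are exactly $n$ lifts, and these images form a basis of $G$. Represent the lifts by $\iota(e_r),\dots,\iota(e_{d-1})$, in order of nondecreasing absolute value. Then $\|T^je_i\|=\Phi^j(\|e_i\|)$ for $j<k$, which gives (3). The linear independence of the leading terms in $G$ gives (2).

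By (2), $V=E\oplus\bigoplus_{i\geq r}Ae_i$, with each $Ae_i\cong A/NA$. By the theory of elementary divisors, $E$ is free of rank $r$ over $A/NA$. Any basis of $E$ completes the construction.
\end{proof}

\begin{sbcor}\label{stable}
A coordinate is stable if and only if $\min_{a\in V^*}|\iota(a)|=1$. If $|\iota(a)|=1$ for all $a\in V^*$, then $|g_d|=1$ and $\iota(V)\subset\cV$.
\end{sbcor}

\begin{proof}
In a stable coordinate the minimum is $1$, by \ref{basic}(2) and because $e_0\in E$. This condition determines the coordinate up to $\cV^\times$, which proves the first assertion. Under the second hypothesis $\|e_{d-1}\|=1$, so $r=d$ and $E=V$.
\end{proof}

\section{Torsion points and toric charts}\label{s:charts}

\subsection{The compactification}

\begin{sbpara}\label{ecoord}
Write $\cM=\cM^d_N$, with universal object $(\cL,\phi,\iota)$. For $e\in V^*$, the section $\iota(e)$ vanishes nowhere, by \ref{basic}(2) for trivial valuations. The \emph{$e$-coordinate} is the coordinate in which $\iota(e)=1$. In it, an object is a solution of finitely many polynomial equations in
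$$g_1,\dots,g_d,\quad g_d^{-1},\quad\iota(a)\ \ (a\in V).$$
These functions therefore generate $\cO(\cM)$ over $B$.

The ratios $\iota(a)/\iota(b)$ for $a,b\in V^*$ define a morphism
$$\cM\to\Pi^\circ=(\mathbb{G}_{m,B})^{V^*\times V^*}\subset\Pi=(\bP^1_B)^{V^*\times V^*}.$$
On each component of $\cM$, a valuation ring of the function field which contains the image of $\cO(\Pi^\circ)$ contains all the above generators, by \ref{stable}. So $\cM$ is finite over $\Pi^\circ$.

Let $\pi\colon X\to\Pi$ be the normalization of $\Pi$ in $\cM$. Then $\pi$ is finite, $X$ is normal of pure dimension $d$ and proper over $B$, and $\cM=\pi^{-1}(\Pi^\circ)$ is dense in $X$. We give $X$ the log structure of functions which are invertible on $\cM$.
\end{sbpara}

\begin{sbpara}\label{univ}
By a \emph{valuation at} $x\in X$ we mean a valuation of an algebraic closure of the fraction field of $\cO_{X,x}$ whose ring dominates $\cO_{X,x}$. Let $a,b\in V^*$. As $\iota(a)/\iota(b)$ is a morphism $X\to\bP^1$, for any such valuation its value at $x$ is finite if and only if $|\iota(a)|\leq|\iota(b)|$, and is zero if and only if $|\iota(a)|<|\iota(b)|$.

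For $e\in V^*$, let $X_e$ be the open set on which $\iota(e)/\iota(a)$ is finite for all $a\in V^*$. These sets cover $X$. By \ref{stable}, the $e$-coordinate is stable for every valuation at a point of $X_e$. Since $X$ is normal, the coefficients $g_1,\dots,g_d$ in this coordinate are regular on $X_e$ and generate the unit ideal. On $X_e\cap X_{e'}$, the function $\iota(e)/\iota(e')$ is a unit. Thus $(\cL,\phi)$ extends to a generalized Drinfeld module over $X$, with $\iota(e)$ a basis of $\cL$ on $X_e$.
\end{sbpara}

The rest of this section proves the following theorem.

\begin{sbthm}\label{local}
Let $y$ be a closed point of $\pi(X)$. There are $e\in V^*$, a basis $(e_i)_{0\leq i<d}$ of $V$, an integer $1\leq r\leq d$, and an affine open neighborhood $\Pi'$ of $y$ in $\Pi$ with $Y=\pi^{-1}(\Pi')\subset X_e$, for which the following holds.

Let $\Gamma$ be the free abelian group on symbols $t_r,\dots,t_{d-1}$, and send $t_i$ to $\iota(e)/\iota(e_i)$. There is a toric monoid $P\subset\Gamma$, containing all $t_i$ and all $t_{i+1}/t_i$, such that:
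\begin{enumerate}
\item[(1)] $P$ is a chart for the log structure of $Y$. The ring $\cO(Y)$ is generated over $\cO(\Pi')$ by $P$ and the coefficients $g_1,\dots,g_d$ in the $e$-coordinate.
\item[(2)] $Y$ is toroidal. If $N$ is invertible at $y$, then $Y$ is log smooth over $A$.
\item[(3)] The $\iota(a)$ are sections of $\overline{\cL}$ on $Y$, and the basis $(e_i)$ is minimal there.
\end{enumerate}
\end{sbthm}

\subsection{Ratios of torsion points}

\begin{sbpara}
Choose a valuation at some point above $y$, and $e\in V^*$ such that this point lies in $X_e$. Then $\pi^{-1}(y)\subset X_e$. We work in the $e$-coordinate, use the notation $r$, $n$, $\|\cdot\|$, $E$ of \ref{val}, and fix an adapted basis $(e_i)$. Note that $e\in E$.

Let $\tilde R=(\pi_*\cO_X)_y$, and let $Q$ be its total ring of fractions, a finite product of fields. Let
$$R\subset\tilde R$$
be the $\cO_{\Pi,y}$-subalgebra generated by $g_1,\dots,g_d$, and let $J$ be the Jacobson radical of $R$. Both rings are finite over $\cO_{\Pi,y}$. So the maximal ideal of $\cO_{\Pi,y}$ maps into $J$, and the $g_i$ generate the unit ideal of $R$.
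\end{sbpara}

\begin{sblem}\label{ratios}
We have $\iota(E)\subset R$. If $b\in V\setminus E$, then $\iota(b)\in Q^\times$, and for $a\in V$,
$$\iota(a)/\iota(b)\in R\ \text{ if }\|a\|\leq\|b\|,\qquad\iota(a)/\iota(b)\in J\ \text{ if }\|a\|<\|b\|.$$
\end{sblem}

\begin{proof}
The two displayed statements hold for all primitive $a$ and $b$, by \ref{univ}, since the ratio is then a coordinate of $\Pi$. Comparing with $e$, we see that a primitive $a$ satisfies $\iota(a)\in R^\times$ if $a\in E$, and $\iota(a)^{-1}\in J$ otherwise.

For general $a$, choose $c\in A$ such that $a'=a+ce$ is primitive; this is possible because $e$ is part of a basis. Then $\|a'\|=\|a\|$ and $\iota(a')-\iota(a)=\phi_c(1)\in R$. Hence $\iota(a)\in R$ if $a\in E$, and $\iota(a)\in(1+J)\iota(a')$ otherwise. The lemma follows.
\end{proof}

\begin{sbpara}\label{I}
Let $I\subset J$ be the ideal generated by the ratios $\iota(a)/\iota(b)$ with $\|a\|<\|b\|$. It contains $\iota(b)^{-1}$ for every $b\notin E$.

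By the definition of a level structure,
\begin{equation}\label{phiN}
\phi_N(z)=u\prod_{a\in E}(z-\iota(a))\prod_{b\notin E}\bigl(1-z/\iota(b)\bigr)
\end{equation}
for some $u\in Q^\times$. We claim that $u$ and $g_r$ are units of $R$. The double product lies in $R[z]$, and modulo $I$ it is monic of degree $q^{kr}$. Comparing coefficients of $z^{q^{kr}}$ gives $u\in R$. Modulo any maximal ideal of $R$, the polynomial $\phi_T$ has degree $q^{r'}$ for some $r'\geq1$, so $\phi_N$ has degree $q^{kr'}$. Hence $u$ is nonzero modulo that ideal and $r'=r$. This proves the claim.
\end{sbpara}

\subsection{Interpolation}

Put $w_m=T^{k-1}e_{r+m-1}$ for $1\leq m\leq n$. Let $W_m$ be the $\F_q$-span of $w_1,\dots,w_m$, with $W_0=0$. No nonzero element of $W_n$ lies in $E$.

\begin{sbprop}\label{interp}\
\begin{enumerate}
\item[(1)] We have $g_i\in I$ for $i>r$.
\item[(2)] For $b\in\cB\setminus W_n$,
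$$\iota(Tb)\in(g_r+I)\cdot\Bigl(\iota(b)\prod_{0\neq w\in W_n}\frac{\iota(w-b)}{\iota(w)}\Bigr)^{q^r}.$$
\end{enumerate}
\end{sbprop}

\begin{proof}
For $0\leq m\leq n$ put
$$f_m(z)=\Bigl(z\prod_{0\neq w\in W_m}\bigl(1-z/\iota(w)\bigr)\Bigr)^{q^r}\in R[z].$$
The polynomial in the large parentheses is $\F_q$-linear, since its roots in each factor of $Q$ are simple and form an $\F_q$-vector space. Thus $f_m$ is a linear combination of $z^{q^r},\dots,z^{q^{r+m}}$, with lowest coefficient $1$ and highest coefficient in $Q^\times$. Also $f_m\equiv z^{q^r}\bmod I$. Let $\psi\in R[z]$ be the part of $\phi_T$ of degree less than $q^r$. We can write
\begin{equation}\label{newton}
\phi_T=\psi+\sum_{m=0}^nc_mf_m,\qquad c_m\in Q,\qquad\sum_{m=0}^nc_m=g_r.
\end{equation}

Let $b\in\cB\setminus W_m$ and $\beta=\iota(b)$. For nonzero $w\in W_m$, we have $\|w-b\|\geq\|w\|$ by \ref{adapted}(2). By \ref{ratios}, the factor $1-\beta/\iota(w)=\iota(w-b)/\iota(w)$ is then a unit of $Q$ whose inverse lies in $R$. Consequently
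\begin{equation}\label{est}
\frac{f_l(\beta)}{f_m(\beta)}\in R\quad(l\leq m),\qquad\frac{\beta}{f_m(\beta)}\in I,\qquad\frac{\psi(\beta)}{f_m(\beta)}\in I.
\end{equation}
The last two relations follow from the first with $l=0$, since $f_0(\beta)=\beta^{q^r}$ and $\beta^{-1}\in I$.

We show by induction on $m$ that $c_m\in I$ for $m<n$. Take $b=w_{m+1}$. Then $f_l(\beta)=0$ for $l>m$, so \eqref{newton} gives
$$c_m=\frac{\iota(Tb)}{\beta}\cdot\frac{\beta}{f_m(\beta)}-\frac{\psi(\beta)}{f_m(\beta)}-\sum_{l<m}c_l\frac{f_l(\beta)}{f_m(\beta)}.$$
Here $\iota(Tb)/\beta\in R$, because $\|Tb\|\leq\|b\|$ by \ref{adapted}(3). Every term on the right is therefore in $I$.

It follows that $c_n\in g_r+I$. Reducing \eqref{newton} modulo $I$ proves (1). For (2), evaluate \eqref{newton} at $\iota(b)$, divide by $f_n(\iota(b))$, and use \eqref{est} with $m=n$.
\end{proof}

\begin{sbpara}\label{stratum}
By \ref{I} and \ref{interp}(1), $\phi$ reduces modulo $I$ to a Drinfeld module of rank $r$. By \eqref{phiN}, $\iota|_E$ is a level $N$ structure on it, where we identify $E$ with $(\frac1NA/A)^r$ by its basis. We obtain a homomorphism of $B$-algebras
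$$\cO(\cM^r_N)\to R/I.$$
Since $e$ is a primitive element of $E$, the $e$-coordinate is defined on $\cM^r_N$. So the image contains the classes of all $g_i$ and of all $\iota(a)$ with $a\in E$.
\end{sbpara}

\subsection{Monomials}

\begin{sbpara}
Map the group $\Gamma$ of \ref{local} to $Q^\times$ by $t_i\mapsto\iota(e_i)^{-1}$. We denote elements of $\Gamma$ and their images by the same letters; injectivity will not be needed. Let $\Gamma_0\subset\Gamma$ be the inverse image of $R^\times$.

Let $R_0$ be the smallest subring of $R$ which contains $\F_q$, $g_r$, $I$ and $\Gamma_0$ and satisfies $R_0\cap R^\times=R_0^\times$.
\end{sbpara}

\begin{sbprop}\label{monomial}
For each $a\in V\setminus E$, there is $\mu_a\in\Gamma$ with $\iota(a)\in R_0^\times\mu_a$.
\end{sbprop}

\begin{proof}
We use induction on $\lambda=\|a\|$, which takes finitely many values.

Suppose first that $a\in\cB$. For $a=e_i$, take $\mu_a=t_i^{-1}$. Otherwise $a=Tb$ with $b\in\cB\setminus W_n$ and $\|b\|<\lambda$, and we check that each factor in \ref{interp}(2) lies in $R_0^\times\Gamma$. We have $g_r+I\subset R_0^\times$, and the induction hypothesis applies to $b$. If $\|w\|>\|b\|$, then $\iota(w-b)/\iota(w)\in1+I\subset R_0^\times$. If $\|w\|\leq\|b\|$, then $w$ and $w-b$ lie outside $E$ and have norm less than $\lambda$, so the induction hypothesis applies to both.

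Now let $a=\varepsilon+\sum c_bb$ be arbitrary, written as in \ref{adapted}(2). Choose $b_0\in\cB$ of norm $\lambda$, and expand $\iota(a)/\iota(b_0)$ by linearity. The terms coming from $\varepsilon$ and from the $b$ of smaller norm lie in $I$. If $\|b\|=\lambda$, then $\iota(b)/\iota(b_0)$ lies in $R^\times$ by \ref{ratios}, and in $R_0^\times\mu_b/\mu_{b_0}$ by the first case. So $\mu_b/\mu_{b_0}\in\Gamma_0$, and this term lies in $R_0$ too. Hence $\iota(a)/\iota(b_0)\in R_0$. It is a unit of $R$ by \ref{ratios}, and therefore a unit of $R_0$. Take $\mu_a=\mu_{b_0}$.
\end{proof}

\begin{sbpara}\label{P}
Fix such $\mu_a$, with $\mu_{e_i}=t_i^{-1}$ for $i\geq r$, and put $\mu_a=1$ for $a\in E$. If $\|a\|=\|b\|$, then $\mu_a/\mu_b\in\Gamma_0$. The elements $\mu_a/\mu_b$ with $\|a\|<\|b\|$ generate the ideal $I$.

Let $P$ be the saturation in $\Gamma$ of the monoid generated by $\Gamma_0$ and these elements. It is finitely generated by Gordan's lemma. It contains $\mu_a/\mu_b$ whenever $\|a\|\leq\|b\|$, and in particular all $t_i$ and $t_{i+1}/t_i$. So $P$ is toric with $P^{\gp}=\Gamma$. Choose a splitting $P=P^\times\times P_0$.

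The elements of $P$ are integral over $R$, so they generate a subalgebra
$$R'=R[P]\subset\tilde R.$$
Each element of $P\setminus P^\times$ has a power in $I$, and hence lies in every maximal ideal of $R'$. Conversely, the above generators of $I$ are not invertible in $R'$, so they belong to $P\setminus P^\times$.
\end{sbpara}

\subsection{The dimension count}

Let $O$ be the localization of $R'$ at a maximal ideal. Its residue field $\kappa$ is finite. It has dimension $d$, because $R'\subset\tilde R$ is finite and $X$ has dimension $d$ at every closed point. Let $I'$ be the ideal of $O$ generated by $P_0\setminus\{1\}$. By \ref{P}, it is a proper ideal containing $IO$. From \ref{stratum} we get a homomorphism from a group ring,
$$H=\cO(\cM^r_N)[P^\times]\to O/I'.$$
The inverse image $\mathfrak n$ of the maximal ideal is maximal, since $\kappa$ is finite.

\begin{sblem}\label{onto}
The homomorphism $H_{\mathfrak n}\to O/I'$ is surjective.
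\end{sblem}

\begin{proof}
Let $D$ be the image. The homomorphism is local, so an element of $D$ which is invertible in $O/I'$ is invertible in $D$. Since $\F_q$, $g_r$, $I$ and $\Gamma_0$ map into $D$, so does $R_0$.

The ring $O$ is a localization of the $B$-algebra generated by the $g_i$, by $P$, and by the ratios $\iota(a)/\iota(b)$ with $a,b\in V^*$ and $\|a\|\leq\|b\|$. It suffices to see that these map into $D$. This is known for the $g_i$, and holds for $P$ because $P\setminus P^\times$ maps to $0$. It holds for a ratio with $a,b\in E$ by \ref{stratum}. Any other ratio lies in $I$ if $\|a\|<\|b\|$, and in $R_0^\times\Gamma_0\subset R_0$ if $\|a\|=\|b\|$.
\end{proof}

\begin{sbpara}\label{count}
We prove Theorem \ref{local}. By \ref{drinfeld}, the ring $H_{\mathfrak n}$ is regular of dimension $h=r+\rank P^\times$. Take a regular system of parameters, and lift its image in $O/I'$ to $\xi_1,\dots,\xi_h\in O$. By \ref{onto}, these elements and $P_0\setminus\{1\}$ generate the maximal ideal of $O$. They define a surjection
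$$\kappa[[P_0\times\bN^h]]\to\hat O.$$
The source is a normal domain of dimension
$$\rank P_0^{\gp}+\rank P^\times+r=n+r=d,$$
and the target has dimension $d$. The map is therefore an isomorphism.

It follows that each $O$, and hence $R'$, is normal. By \ref{ecoord} and \ref{ratios}, $Q$ is the total ring of fractions of $R'$. Thus
$$R'=\tilde R,$$
and the rings $O$ are the local rings of $X$ at the points $x$ above $y$. Near each such $x$, the monoid $P_0$ and the functions $\xi_i$ give an \'etale morphism
\begin{equation}\label{chart}
X\supset X'\to\Spec\F_q[P_0\times\bN^h].
\end{equation}

Suppose that $N$ is invertible at $y$, and let $\varpi\in A$ generate the prime below $y$. Then $H$ is smooth over $A$ at $\mathfrak n$, so we may take $\xi_h=\varpi$. The extension $\F_q[\varpi]\subset A$ is \'etale at $(\varpi)$, because $\varpi$ is separable. Hence \eqref{chart} factors through an $A$-morphism $X'\to\Spec A[P_0\times\bN^{h-1}]$ which is \'etale at $x$.

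For $a\in V^*$, the function $\iota(a)/\mu_a$ is a unit near $\pi^{-1}(y)$. So there $\cM=\pi^{-1}(\Pi^\circ)$ is exactly the locus where all elements of $P_0$ are invertible. By \ref{logfacts}(1) for the target of \eqref{chart}, with the log structure defined by $P_0$, it follows that $P_0$ is a chart for $M_X$ near $x$. So is $P$, and the above \'etale morphisms are strict.

Since $\pi$ is finite, these statements and the equality $\tilde R=R[P]$ extend over an affine neighborhood $\Pi'$ of $y$. This proves (1) and (2). After shrinking $\Pi'$, the function $\iota(a)$ is regular on $Y$ for $a\in E$, and is a unit times $\mu_a$ otherwise. It is then a section of $\overline{\cL}$ whose pole is the class of $\mu_a^{-1}\in P$. Now (3) follows from the last assertion of \ref{adapted}. \qed
\end{sbpara}

\section{Compactifications}\label{s:comp}

The open sets $Y$ of Theorem \ref{local} cover $X$, and those for which $N$ is invertible at $y$ cover $A[\frac1N]\otimes_AX$. Hence $X$ is toroidal, and it is log smooth over $A[\frac1N]$ after inverting $N$. By \ref{univ}, it carries a degenerating family. We now identify the functor which $X$ represents.

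\subsection{Poles in degenerating families}\label{ss:poles}

Let $(\cL,\phi,\iota)$ be a degenerating family on a toroidal $S$, with $U$ as in \ref{toroidal}. By \ref{logfacts}(1), $\overline{\cL}$ is a subsheaf of $j_*(\cL|_U)$.

\begin{sblem}\label{extend}
Each $\iota(a)$ is a section of $\overline{\cL}$, and of $M_S^{-1}\cL^\times$ if $a\in V^*$. Locally on $S$, some $\iota(e)$ with $e\in V^*$ is a basis of $\cL$.
\end{sblem}

\begin{proof}
Let $O=\cO_{S,s}$, a normal local domain, and trivialize $\cL$ at $s$. We recall a classical fact \cite[Theorem 67]{Ka}: if an element $u$ of the fraction field satisfies $\sum_{i=0}^mc_iu^i=0$ with $c_i\in O$ and some $c_i$ a unit, then $u\in O$ or $u^{-1}\in O$. Indeed, $c_mu$ is integral, so lies in $O$. If $c_m$ or $c_mu$ is a unit, we are done. Otherwise $(c_mu+c_{m-1})u^{m-1}+\dots+c_0=0$ is an equation of the same kind and of lower degree.

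Applied to $\phi_N$, this gives $\iota(a)\in O$ or $\iota(a)^{-1}\in O$. In the second case $\iota(a)^{-1}$ lies in $M_S$, because $\iota(a)$ is regular on $U$. Our coordinate is stable for any valuation dominating $O$. By \ref{stable}, we get $\iota(a)^{-1}\in O$ for all primitive $a$, and $\iota(e)\in O^\times$ for some primitive $e$.
\end{proof}

\begin{sblem}\label{compare}
For $a,b\in V^*$ and $s\in S$, one of $\iota(a)/\iota(b)$ and $\iota(b)/\iota(a)$ is regular at $s$.
\end{sblem}

\begin{proof}
We may work in the strict henselization $O$ of $\cO_{S,s}$, with $\cL$ trivialized. If $\iota(a-b)\in O$, then $\iota(a)/\iota(b)=1+\iota(a-b)/\iota(b)\in O$. Otherwise $\iota(a)$, $\iota(b)$ and $\iota(a-b)$ all lie in $M_S^{\gp}$, by \ref{extend}.

Choose a toric chart $P$ such that $O$ is faithfully flat over a localization $\F_p[P]_{\mathfrak p}$. After inverting a face of $P$, we may assume that $P\setminus P^\times\subset\mathfrak p$. Clearing denominators in $\iota(a)-\iota(b)-\iota(a-b)=0$ gives
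$$u_1\gamma_1+u_2\gamma_2+u_3\gamma_3=0,\qquad u_i\in O^\times,\quad\gamma_i\in P.$$
By faithful flatness, $f\gamma_1$ lies in the monomial ideal $(\gamma_2,\gamma_3)$ of $\F_p[P]$ for some $f\notin\mathfrak p$. Some monomial of $f$ belongs to $P^\times$, so $\gamma_2$ or $\gamma_3$ divides $\gamma_1$ in $P$. In the same way, each of the three $\gamma_i$ is divisible by one of the other two.

Suppose that neither of $\gamma_1,\gamma_2$ divides the other. Then $\gamma_3$ divides both. But one of them divides $\gamma_3$, and hence divides the other, a contradiction.
\end{proof}

\subsection{The moduli functor}

\begin{sbprop}\label{rep}
Pullback of the degenerating family on $X$ gives a bijection $X(S)\to\fM^d_N(S)$ for every saturated log scheme $S$ over $B$.
\end{sbprop}

\begin{proof}
\emph{Injectivity.} Let $f,f'\colon S\to X$ induce isomorphic objects. For $a,b\in V^*$, they pull back $\iota(a)/\iota(b)$ to the same section of $M_S^{\gp}$. Locally this section or its inverse lies in $M_S$, and it determines the corresponding morphism $S\to\bP^1$. Hence $\pi f=\pi f'$ as morphisms of schemes.

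Working locally on $S$, we may thus assume that $f$ and $f'$ map into the same open set $Y$ of \ref{local}. They agree on $\cO(\Pi')$. They agree on the $g_i$, which are the coefficients of $\phi_T$ for the basis $\iota(e)$. They also give the same map $P\to M_S\subset M_S^{\gp}$, since they agree on the $t_i=\iota(e)/\iota(e_i)$. By \ref{local}(1), $f=f'$ as morphisms of log schemes.

\emph{Surjectivity.} Consider first a degenerating family on a toroidal $S$. By \ref{compare}, the morphism $U\to\cM\to\Pi$ extends to $S$. Since $S$ is normal and $\pi$ is finite, $U\to\cM$ then extends to $f\colon S\to X$. This is a morphism of log schemes, because $f(U)\subset\cM$. By \ref{extend}, $S$ is covered by open sets on which some $\iota(e)$ with $e\in V^*$ is a basis, and $f$ maps such a set into $X_e$. In the $e$-coordinate, the given family and the pullback by $f$ have the same $g_i$ and $\iota(a)$, because this holds over $U$. So the isomorphism over $U$ extends to $S$.

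A general log Drinfeld module therefore comes from morphisms to $X$ on an \'etale cover. By injectivity, these agree on overlaps, and they descend to a morphism $S\to X$. The local isomorphisms with the pullback glue as well, since an automorphism fixes a local basis $\iota(e)$ and so is trivial.
\end{proof}

\subsection{Cone decompositions}\label{ss:cones}

\begin{sbpara}\label{pf12}
We prove (1) and (2) of Theorem \ref{main}. Let $Y$ and $P$ be as in \ref{local}, and put $t_i=\iota(e)/\iota(e_i)$ for all $1\leq i<d$. For $i<r$ this is a unit on $Y$, because $e_i\in E$ in the construction. Identify $\Z^{d-1}$ with the group of formal monomials in the $t_i$. Then
$$P'=\Z^{r-1}\times P\subset\Z^{d-1}$$
is also a chart on $Y$. It contains $C_d^\vee$, which is generated by $t_1$ and the $t_{i+1}/t_i$. So we have a morphism of log schemes $Y\to Z=\Spec\F_q[C_d^\vee]$.

Form the fs fiber product $Y_\Sigma=Y\times_ZZ_\Sigma$. It is the union, over $\sigma\in\Sigma$, of the open sets
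$$Y_\sigma=Y\times_{\Spec\F_q[P']}\Spec\F_q[P_\sigma],$$
where $P_\sigma$ is the saturation in $\Z^{d-1}$ of the monoid generated by $P'$ and $\sigma^\vee$. A morphism from any saturated log scheme $S$ to $Y$ has at most one lift to $Y_\Sigma$. It has one exactly when, locally on $S$, some $\sigma^\vee$ maps into $M_S$. The basis $(e_i)$ is minimal and $p_i$ is the class of $t_i$. By \ref{minimal}, this is precisely the condition defining $\fM^d_{N,\Sigma}$.

In view of \ref{rep}, the $Y_\Sigma$ glue to a log scheme $\oM^d_{N,\Sigma}$ over $X$ which represents $\fM^d_{N,\Sigma}$. By \ref{logfacts}(3), the morphisms
$$\oM^d_{N,\Sigma'}\to\oM^d_{N,\Sigma}\to X$$
are proper and log \'etale. Thus $\oM^d_{N,\Sigma}$ inherits from $X$ its properness over $B$, its log smoothness over $\F_p$, and its log smoothness over $A[\frac1N]$ after inverting $N$. With \ref{logfacts}(1), this proves (1).

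The morphisms are isomorphisms over $\cM$, where the $t_i$ are units. A point with trivial log structure maps to a point with trivial log structure. So $\cM$ is the locus of trivial log structure in each of these spaces, and it is dense by \ref{logfacts}(1). This gives birationality and proves (2).
\end{sbpara}

\begin{sbpara}
We prove (3). Cover $X$ by finitely many sets $Y$, and choose a finite set of generators for each of their monoids $P'$. Cut $\Sigma$ by the hyperplanes on which the nontrivial generators vanish, and let $\Sigma'$ be a subdivision of the result into regular cones. For each generator $\gamma$ and each $\sigma\in\Sigma'$, either $\gamma$ or $\gamma^{-1}$ then lies in $\sigma^\vee$.

Let $x\in Y_\sigma$, and let $F$ be the face of $\sigma^\vee$ consisting of the elements which are invertible at $x$. A generator $\gamma$ of $P'$ is regular at $x$, so either $\gamma\in\sigma^\vee$ or $\gamma^{-1}\in F$. The localization $F^{-1}\sigma^\vee$ is saturated, and hence
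$$\sigma^\vee\subset P_\sigma\subset F^{-1}\sigma^\vee.$$
Since $P_\sigma$ is a chart, the stalk of $M/\cO^\times$ at $x$ is $\sigma^\vee/F$. This monoid is free because $\sigma$ is regular. Now (3) follows from (1) and \ref{logfacts}(4). \qed
\end{sbpara}

\subsection{An example}

\begin{sbpara}
Let $d=3$ and $k=2$, and consider a point with $r=1$. Write $z_i=\iota(e_i)$ and $z_i'=\iota(Te_i)$. After the factors lying in $1+I$ are absorbed, Proposition \ref{interp}(2) reads
$$z_1'\in(g_1+I)\,z_1^q,\qquad z_2'\in(g_1+I)\,z_2^q\bigl(1-(z_2/z_1')^{q-1}\bigr)^q.$$
If $s_i$ and $s_i'$ are the orders of the poles of $z_i$ and $z_i'$ for a valuation at this point, then
$$s_1'=qs_1,\qquad s_2'=qs_2+q(q-1)\max(s_2-qs_1,0).$$
The ordering of the poles changes in the interior of $C_3$ only along the ray $s_2=qs_1$. This is the interior wall of the special fan for $d=3$ and $k=2$, which is computed in \cite[Section 3.4]{FKS} from the exponential map.
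\end{sbpara}

\begin{thebibliography}{99}

\bibitem{D}
{\sc Drinfeld, V. G.}, {\em Elliptic modules}, Math. USSR-Sb. {\bf 23} (1974), 561--592.

\bibitem{FKS}
{\sc Fukaya, T., Kato, K., Sharifi, R.}, {\em Toroidal compactifications of the moduli spaces of Drinfeld modules}, arXiv:2008.13376. Numbering follows the revised version.

\bibitem{G}
{\sc Goss, D.}, {\em Basic structures of function field arithmetic}, Springer-Verlag, 1998.

\bibitem{H}
{\sc Huang, M.}, {\em On successive minimal bases of division points of Drinfeld modules}, arXiv:2304.02854.

\bibitem{Ka}
{\sc Kaplansky, I.}, {\em Commutative rings}, revised edition, University of Chicago Press, 1974.

\bibitem{Kap}
{\sc Kapranov, M. M.}, {\em Cuspidal divisors on the modular varieties of elliptic modules}, Math. USSR-Izv. {\bf 30} (1988), 533--547.

\bibitem{K1}
{\sc Kato, K.}, {\em Logarithmic structures of Fontaine--Illusie}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

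\bibitem{K2}
{\sc Kato, K.}, {\em Toric singularities}, Amer. J. Math. {\bf 116} (1994), 1073--1099.

\bibitem{KKMS}
{\sc Kempf, G., Knudsen, F., Mumford, D., Saint-Donat, B.}, {\em Toroidal embeddings I}, Lecture Notes in Math. {\bf 339}, Springer-Verlag, 1973.

\bibitem{L}
{\sc Lehmkuhl, T.}, {\em Compactification of the Drinfeld modular surfaces}, Mem. Amer. Math. Soc., no.~921, 2009.

\bibitem{Ni}
{\sc Nizio\l, W.}, {\em Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. {\bf 15} (2006), 1--29.

\bibitem{O}
{\sc Ogus, A.}, {\em Lectures on logarithmic algebraic geometry}, Cambridge Stud. Adv. Math. {\bf 178}, Cambridge Univ. Press, 2018.

\bibitem{P1}
{\sc Pink, R.}, {\em On compactification of Drinfeld moduli schemes}, S\=urikaisekikenky\=usho K\=oky\=uroku {\bf 884} (1994), 178--183.

\bibitem{P2}
{\sc Pink, R.}, {\em Compactification of Drinfeld modular varieties and Drinfeld modular forms of arbitrary rank}, Manuscripta Math. {\bf 140} (2013), 333--361.

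\bibitem{P3}
{\sc Pink, R.}, {\em Compactification of Drinfeld moduli spaces as moduli spaces of $A$-reciprocal maps and consequences for Drinfeld modular forms}, arXiv:1903.02432.

\bibitem{PS}
{\sc Pink, R., Schieder, S.}, {\em Compactification of a Drinfeld period domain over a finite field}, J. Algebraic Geom. {\bf 23} (2014), 201--243.

\bibitem{Pu}
{\sc Puttick, A.}, {\em Compactification of the finite Drinfeld period domain as a moduli space of ferns}, arXiv:2004.14742.

\bibitem{Ta}
{\sc Taguchi, Y.}, {\em Semi-simplicity of the Galois representations attached to Drinfeld modules over fields of ``infinite characteristics''}, J. Number Theory {\bf 44} (1993), 292--314.

\bibitem{Te}
{\sc Tevelev, J.}, {\em Compactifications of subvarieties of tori}, Amer. J. Math. {\bf 129} (2007), 1087--1104.

\end{thebibliography}
\end{document}
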